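\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IL}{\mathsf{IL}}
\newcommand{\ILM}{\mathsf{ILM}}
\newcommand{\ILMo}{\mathsf{ILM}_0}
\newcommand{\ILAll}{\mathsf{IL}(\mathsf{All})}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\conf}{\mathsf{conf}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\two}{\mathsf{two}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\step}{\mathsf{step}}

\title{Interpolant Existence is Undecidable for\\ the Interpretability Logic of Peano Arithmetic}
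\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interpretability logic $\ILM$ of Peano arithmetic is decidable but lacks the Craig interpolation property. We prove that no algorithm can tell which of its implications have an interpolant: this problem is $\Sigma^0_1$-complete. Undecidability holds for every logic between $\ILMo$ and $\ILM$, including the interpretability logic of all reasonable arithmetical theories. It holds already for provable implications with a fixed consequent and one shared variable, whereas the problem for $\ILM$ is decidable when no variable is shared. It follows that, in all of these logics, the size of interpolants has no computable bound and the existence of explicit definitions is undecidable.
\end{abstract}

\section{Introduction}

Interpretability logics extend the G\"odel--L\"ob provability logic $\mathsf{GL}$ with a binary operator $\rhd$. Over an arithmetical theory $T$, the formula $\Box\alpha$ says that $T$ proves $\alpha$, and $\alpha\rhd\beta$ says that $T+\alpha$ interprets $T+\beta$. The principles of this language that are provable in Peano arithmetic $\PA$ form the logic $\ILM$~\cite{Berarducci,Shavrukov}, which is also the logic of $\Pi_1$-conservativity~\cite{HM}. It is axiomatised over the basic interpretability logic $\IL$ by Montagna's principle
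\begin{equation}\tag{$\mathsf{M}$}
(\alpha\rhd\beta)\to\bigl((\alpha\land\Box\xi)\rhd(\beta\land\Box\xi)\bigr).
\end{equation}
The weaker logic $\ILMo$ has instead the principle
\begin{equation}\tag{$\mathsf{M}_0$}
(\alpha\rhd\beta)\to\bigl((\Diamond\alpha\land\Box\xi)\rhd(\beta\land\Box\xi)\bigr).
\end{equation}
Between the two lies $\ILAll$, the set of principles common to all reasonable arithmetical theories~\cite{JV,Visser98}.

Both $\mathsf{GL}$ and $\IL$ have the Craig interpolation property (CIP); see~\cite{AHJ}. For a logic $L$, this means that every $(\varphi\to\psi)\in L$ has an \emph{interpolant}: a formula $\iota$, all of whose variables occur in both $\varphi$ and $\psi$, with $(\varphi\to\iota)\in L$ and $(\iota\to\psi)\in L$. Ignatiev discovered that the CIP fails for $\ILM$, and in fact it fails for all logics between $\ILMo$ and $\ILM$; see~\cite{Visser98,AHJ}.

\begin{example}\label{ex:ign}
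Ignatiev's counterexample can be stated as
\[
\varphi=\Box(p\leftrightarrow\Box q),\qquad \psi=(a\rhd b)\to\bigl((a\land p)\rhd(b\land p)\bigr).
\]
By $(\mathsf M)$, we have $(\varphi\to\psi)\in\ILM$. Any finite strict partial order becomes a frame for $\ILM$ if $\alpha\rhd\beta$ is declared true at $w$ when, for each successor $y$ of $w$ satisfying $\alpha$, some successor $z$ of $w$ satisfies $\beta$ and sees only points that $y$ sees. Two models of this kind are shown below, with each point marked by the variables true at it.
\begin{center}
\begin{tikzpicture}[>=latex,pt/.style={circle,fill=black,inner sep=1.4pt},font=\footnotesize]
\node[pt,label=below:{$r_\varphi$}] (r) at (0,0) {};
\node[pt,label=left:{$p$}] (y) at (-.6,.8) {};
\node[pt] (z) at (.6,.8) {};
\node[pt,label=left:{$p,q$}] (y0) at (-.6,1.6) {};
\node[pt,label=right:{$p$}] (z0) at (.6,1.6) {};
\draw[->] (r)--(y); \draw[->] (r)--(z); \draw[->] (y)--(y0); \draw[->] (z)--(z0);
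\node[pt,label=below:{$r_\psi$}] (s) at (5.3,0) {};
\node[pt,label=left:{$p$}] (u) at (3.6,.8) {};
\node[pt] (v) at (4.5,.8) {};
\node[pt,label=left:{$p$}] (u0) at (3.6,1.6) {};
\node[pt,label=right:{$p$}] (v0) at (4.5,1.6) {};
\node[pt,label=left:{$p,a$}] (u1) at (5.9,.8) {};
\node[pt,label=right:{$b$}] (v1) at (7,.8) {};
\node[pt,label=right:{$p$}] (w) at (6.45,1.6) {};
\draw[->] (s)--(u); \draw[->] (s)--(v); \draw[->] (s)--(u1); \draw[->] (s)--(v1);
\draw[->] (u)--(u0); \draw[->] (v)--(v0); \draw[->] (u1)--(w); \draw[->] (v1)--(w);
\end{tikzpicture}
\end{center}
Here $\varphi$ is true at $r_\varphi$ and $\psi$ is false at $r_\psi$. The two roots agree on all formulas in the variable $p$ (by Lemma~\ref{l:match} below), so no such formula is an interpolant. \hfill$\dashv$
\end{example}

Since provability of an implication does not guarantee an interpolant, one would like to recognise the implications that have one. This is the
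\begin{description}
\item[\emph{interpolant existence problem} (IEP) for $L$:] on input $\varphi$ and $\psi$, determine whether some formula is an interpolant for $\varphi\to\psi$ in $L$.
\end{description}
The IEP is decidable for many modal logics without the CIP~\cite{KWZsurvey}. We prove that it is undecidable for $\ILM$, although $\ILM$ itself is decidable and has the finite model property. More generally, the IEP is $\Sigma^0_1$-hard for every $L$ with $\ILMo\subseteq L\subseteq\ILM$, even if $\psi$ is fixed, $\varphi\to\psi$ is known to be provable, and $\varphi$ and $\psi$ share just one variable. For $\ILM$, the last restriction is optimal.

Section~\ref{s:prelim} collects the tools we need and settles the case without shared variables. Section~\ref{s:main} proves undecidability, and Section~\ref{s:one} reduces the number of shared variables to one. Section~\ref{s:disc} compares the results with earlier work and lists some open questions.

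\section{Preliminaries}\label{s:prelim}

Formulas are built from propositional variables, $\top$ and $\bot$ using the Boolean connectives, $\Box$ and $\rhd$, with $\Diamond\alpha=\neg\Box\neg\alpha$. We write $\sig(\alpha)$ for the set of variables in $\alpha$ and call $\alpha$ a \emph{$\varrho$-formula} if $\sig(\alpha)\subseteq\varrho$. The set $\sub(\alpha)$ consists of the subformulas of $\alpha$ and their negations.

The logic $\IL$ has the rules of modus ponens and necessitation. Its axioms are those of $\mathsf{GL}$, namely the tautologies, $\Box(\alpha\to\beta)\to(\Box\alpha\to\Box\beta)$, $\Box\alpha\to\Box\Box\alpha$ and $\Box(\Box\alpha\to\alpha)\to\Box\alpha$, together with
\begin{align*}
&(\mathsf{J1})\ \ \Box(\alpha\to\beta)\to(\alpha\rhd\beta), &&(\mathsf{J4})\ \ (\alpha\rhd\beta)\to(\Diamond\alpha\to\Diamond\beta),\\
&(\mathsf{J2})\ \ (\alpha\rhd\beta)\land(\beta\rhd\xi)\to(\alpha\rhd\xi), &&(\mathsf{J5})\ \ \Diamond\alpha\rhd\alpha.\\
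&(\mathsf{J3})\ \ (\alpha\rhd\xi)\land(\beta\rhd\xi)\to\bigl((\alpha\lor\beta)\rhd\xi\bigr),
\end{align*}
Throughout, $\vdash\alpha$ means $\alpha\in\ILMo$. By $(\mathsf{J1})$ and $(\mathsf{J2})$, a boxed implication can be used to strengthen the left argument of $\rhd$ or to weaken its right argument. We do this, and reason in $\mathsf{GL}$, without comment.

\begin{lemma}\label{l:key}
$\vdash(\alpha\rhd\beta)\land\Box(\beta\to\Diamond\xi)\to\Box(\Diamond\alpha\to\Diamond\xi)$.
\end{lemma}
\begin{proof}
By $(\mathsf M_0)$, the first premise gives $(\Diamond\alpha\land\Box\neg\xi)\rhd(\beta\land\Box\neg\xi)$. The second is equivalent to $\neg\Diamond(\beta\land\Box\neg\xi)$. So $(\mathsf{J4})$ yields $\neg\Diamond(\Diamond\alpha\land\Box\neg\xi)$.
\end{proof}

By a \emph{model} we mean a finite Veltman model for $\ILM$. This is a structure $\M=(W,R,(S_w)_{w\in W},\mathfrak v)$ in which $R$ is a strict partial order on a finite set $W$, $\mathfrak v$ is a valuation, and each $S_w$ is a reflexive and transitive relation on $R[w]=\{y\mid wRy\}$ such that, for all $y,z\in R[w]$,
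\begin{equation}\label{frame}
yRz\ \text{ implies }\ yS_wz,\qquad\qquad yS_wz\ \text{ implies }\ R[z]\subseteq R[y].
\end{equation}
If $wRy$, we say that $w$ \emph{sees} $y$ and call $S_w[y]=\{z\mid yS_wz\}$ the \emph{$w$-cone} of $y$. The operator $\Box$ is interpreted by $R$, and $\M,w\models\alpha\rhd\beta$ iff every $y\in R[w]$ satisfying $\alpha$ has a point satisfying $\beta$ in its $w$-cone. In inductions on formulas, we treat $\Box\alpha$ as the equivalent $\neg\alpha\rhd\bot$. De Jongh and Veltman~\cite{dJV} proved that a formula is in $\ILM$ iff it is true at all points of all models; in particular, $\ILM$ is decidable.

Given $W$, $R$ and $\mathfrak v$, we always obtain a model by taking
\[
S_w=\{(y,z)\in R[w]\times R[w]\mid R[z]\subseteq R[y]\}.
\]
We call it an \emph{inclusion model}. The models in Example~\ref{ex:ign} are of this form.

Let $\Sigma$ be a set of formulas closed under subformulas. The \emph{$\Sigma$-type} $\tp(y)$ of a point $y$ is the set of formulas from $\Sigma$ that are true at $y$, and $\tp(X)=\{\tp(y)\mid y\in X\}$. Suppose $w$ and $w'$ are points, possibly in different models, with successors $y$ and $y'$, respectively. We say that $y'$ \emph{answers} $y$ if $\tp(y')=\tp(y)$ and $\tp(S_{w'}[y'])\subseteq\tp(S_w[y])$. The next lemma is one step of the usual bisimulation argument for Veltman models~\cite{Visser90}.

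\begin{lemma}\label{l:match}
Suppose $w$ and $w'$ agree on the variables in $\Sigma$, and every successor of either point is answered by a successor of the other. Then $\tp(w)=\tp(w')$.
\end{lemma}
\begin{proof}
It suffices to consider $(\alpha\rhd\beta)\in\Sigma$. If it is false at $w$, then some $y\in R[w]$ satisfies $\alpha$ and has no $\beta$-point in its cone. An answer to $y$ has the same two properties, so $\alpha\rhd\beta$ is false at $w'$. The converse is symmetric.
\end{proof}

We now deal with implications that have no shared variables. The \emph{depth} of a point is the number of steps in a longest $R$-chain starting from it. So $\Box^k\bot$ is true exactly at the points of depth less than $k$. The following argument duplicates a point satisfying enough instances of reflection, a familiar device in provability logic.

\begin{lemma}\label{l:pump}
Let $n\ge|\sub(\alpha)|$. If $(\alpha\to\Box^k\bot)\in\ILM$ for some $k$, then $(\alpha\to\Box^n\bot)\in\ILM$.
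\end{lemma}
\begin{proof}
It is enough to show that if $\alpha$ is true at a point $w$ of depth $m\ge n$, then it is also true at a point of greater depth in some model. Take a chain of $m+1$ points starting from $w$. For each $\beta$, at most one of them satisfies $\beta\land\neg\Diamond\beta$. So the chain has a point $u$ satisfying $\beta\to\Diamond\beta$ for all $\beta\in\sub(\alpha)$.

Add a point $u^+$ with the same variables and the same $R$-predecessors as $u$. Set $R[u^+]=\{u\}\cup R[u]$ and $S_{u^+}=S_u\cup(\{u\}\times R[u^+])$. For each $v$ with $vRu$, add to $S_v$ the pairs $(u^+,z)$ with $z\in S_v[u]\cup\{u^+\}$ and the pairs $(y,u^+)$ with $vRyRu$. Since $y'S_vyRu$ implies $y'Ru$, the new relations are transitive and satisfy~\eqref{frame}.

By induction, the formulas in $\sub(\alpha)$ keep their truth-values at the old points and have the same truth-values at $u^+$ and $u$. Indeed, consider $\beta\rhd\xi$. If $vRu$, then $u^+$ joins only those old $v$-cones that contain $u$, and its own $v$-cone is $S_v[u]\cup\{u^+\}$. So nothing changes at $v$. At $u^+$, the points of $R[u]$ have the same cones as at $u$. The additional successor $u$ does no harm: if $u$ satisfies $\beta\rhd\xi$ and $\beta$, then it satisfies $\Diamond\beta$, and hence $\Diamond\xi$.

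Now $w$ (or $u^+$, if $u=w$) satisfies $\alpha$ and has depth greater than $m$.
\end{proof}

\begin{theorem}\label{t:zero}
The IEP for $\ILM$ is decidable for implications without shared variables.
\end{theorem}
\begin{proof}
H\'ajek and \v{S}vejdar~\cite{HS} showed that every variable-free formula is equivalent, already in the sublogic $\mathsf{ILF}$ of $\ILM$, to a Boolean combination of formulas $\Box^k\bot$. Let $\iota$ be a variable-free interpolant for $\varphi\to\psi$, and let $n=\max(|\sub(\varphi)|,|\sub(\neg\psi)|)$. The set of depths at which $\iota$ holds is finite or cofinite. In the first case, $\varphi$ implies $\Box^n\bot$ by Lemma~\ref{l:pump}, and so $\iota\land\Box^n\bot$ is an interpolant. In the second, $\neg\psi$ implies $\Box^n\bot$, and so $\iota\lor\neg\Box^n\bot$ is an interpolant. Thus, it suffices to test the finitely many non-equivalent Boolean combinations of $\Box^k\bot$ with $k\le n$.
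\end{proof}

\section{Undecidability of Interpolant Existence}\label{s:main}

We construct implications that have an interpolant iff a given counter machine terminates. The relation $R$ is transitive, and the numbers we can store at points only grow along it. We therefore use machines whose counters never decrease.

An \emph{increasing machine} consists of a finite set $Q$ of states and a finite set of transitions $\tau=(q,m,m',d,q')$. Here $q,q'\in Q$, $m,m'\in\{1,2,3,4\}$, and $d=(d_1,\dots,d_4)$ is a vector of positive integers. Let $\Delta_q$ be the set of transitions with first component $q$. A \emph{configuration} is a pair $\gamma=(q,x)$, where $x=(x_1,\dots,x_4)$ is also a vector of positive integers. The transition $\tau\in\Delta_q$ is \emph{enabled} in $\gamma$ if $x_m\le x_{m'}$, and then we write $\gamma\Rightarrow(q',x+d)$. A configuration is \emph{terminating} if no infinite $\Rightarrow$-sequence starts from it.

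\begin{lemma}\label{l:machine}
There is an increasing machine whose set of terminating configurations is $\Sigma^0_1$-hard.
\end{lemma}
\begin{proof}
Take a two-counter machine for which halting from a given configuration is $\Sigma^0_1$-complete~\cite{Minsky}. Represent its counter values $n_1,n_2$ by any $x$ with $x_1-x_2=2n_1-1$ and $x_3-x_4=2n_2-1$, initially by $(2n_1+1,2,2n_2+1,2)$. Then $n_1=0$ iff $x_1\le x_2$, and $n_1>0$ iff $x_2\le x_1$.

The instruction `in state $q$, increment $n_1$ and go to $q'$' becomes $(q,1,1,(3,1,1,1),q')$. The instruction `in state $q$, go to $q'$ if $n_1=0$, and otherwise decrement $n_1$ and go to $q''$' becomes the pair $(q,1,2,(1,1,1,1),q')$ and $(q,2,1,(1,3,1,1),q'')$. The second counter is treated in the same way, and the halting state gets no transitions.
\end{proof}

Fix this machine and a configuration $\gamma_0$. Regarding states as variables, we take the shared signature
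\[
\varrho=Q\cup\{t,e,b_1,b_2,b_3,b_4\}.
\]
Unless stated otherwise, $i$ ranges over $\{1,2,3,4\}$. Numbers are measured by alternations of $t$:
\[
\nabla\alpha=\Diamond\bigl(t\land\Diamond(\neg t\land\alpha)\bigr),\qquad \delta_k=\nabla^k\top .
\]
Reasoning in $\mathsf{GL}$ gives
\begin{equation}\label{mono}
\vdash\Box(\alpha\to\beta)\to\Box(\nabla\alpha\to\nabla\beta),\qquad\qquad \vdash\delta_l\to\delta_k\quad\text{for } l\ge k.
\end{equation}
A point stores the number $k$ in counter $i$ if, at this point, $b_i$ provably implies $\delta_k$ and $\delta_k$ interprets $b_i$. Accordingly, for $\gamma=(q,x)$, we define the $\varrho$-formulas
\[
\conf_\gamma=q\land\bigwedge_{i}\bigl(\Box(b_i\to\delta_{x_i})\land(\delta_{x_i}\rhd b_i)\bigr),\qquad
\low_\gamma=e\land\Box\neg\delta_{x_1+1}.
\]
We also use the abbreviation $\two(\alpha)=\Diamond(\alpha\land\Diamond\alpha)$.

The antecedent $\varphi$ has the additional variables $g,p_0,\dots,p_4$. For $0\le i\le4$, put
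\[
\lambda_i=\Diamond\Diamond p_i,\qquad \mu_i=\Diamond(t\land\Diamond p_i).
\]
With $\tau=(q,m,m',d,q')$ ranging over the transitions, let
\begin{align*}
\rd&=\bigwedge_i\bigl(\Box(b_i\to\Diamond p_i)\land(\Diamond p_i\rhd b_i)\bigr),\\
\idle&=\Diamond g\land\Box(b_1\to\Diamond p_0),\\
\nxt_\tau&=q'\land\idle\land\bigwedge_i\bigl(\Box(b_i\to\nabla^{d_i}\lambda_i)\land(\nabla^{d_i-1}\mu_i\rhd b_i)\bigr),\\
\step_\tau&=\rd\land\Diamond(\lambda_m\land\neg\mu_{m'})\land\two(\nxt_\tau),\\
\varphi&=\two(\conf_{\gamma_0})\land\bigl(g\rhd(e\land\Box\neg\mu_0)\bigr)\land\bigwedge_{q\in Q}\Box\Bigl(q\to\idle\lor\bigvee_{\tau\in\Delta_q}\step_\tau\Bigr).
\end{align*}
The consequent $\psi$ has one additional variable $a$. It is $\psi=\neg\chi$, where
\[
\chi=\Box(e\to\Diamond\nabla\Diamond a)\land\bigwedge_{q\in Q}\Box\bigl(q\to(a\rhd b_1)\bigr)\land\bigwedge_i(b_i\to b_i).
\]
The last conjunct only ensures that $\sig(\varphi)\cap\sig(\psi)=\varrho$. Note that $\psi$ does not depend on $\gamma_0$.

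These formulas work as follows. At a point storing $x$, the formula $\rd$ makes $\Diamond p_i$ a substitute for $\delta_{x_i}$, whatever the value of $x_i$. Using these substitutes, $\step_\tau$ performs a transition and produces points that store the next configuration. These points are idle, so $\varphi$ does not ask them to continue the run. However, $\varphi$ puts a point satisfying $\low_\gamma$ in the cone of every idle point storing $\gamma$, whereas $\chi$ implies that some point storing $\gamma$ has no such point in its cone. The latter statement is a $\varrho$-formula. Once it is passed back to $\varphi$, it gives a point storing $\gamma$ that is not idle, and the run goes on.

We begin with the effect of a single transition. For $k\ge1$, the formula $\delta_k$ starts with $\Diamond$. So Lemma~\ref{l:key} gives, for $k\ge1$ and any variables $p$ and $b$,
\begin{align}
&\vdash(\Diamond p\rhd b)\land\Box(b\to\delta_k)\to\Box(\Diamond\Diamond p\to\delta_k),\label{lower}\\
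&\vdash(\delta_k\rhd b)\land\Box(b\to\Diamond p)\to\Box\bigl(\delta_{k+1}\to\Diamond(t\land\Diamond p)\bigr).\label{upper}
\end{align}
For~\eqref{upper}, the lemma yields $\Box(\Diamond\delta_k\to\Diamond p)$, hence $\Box\Box(\Diamond\delta_k\to\Diamond p)$, and we use $\vdash\delta_{k+1}\to\Diamond(t\land\Diamond\delta_k)$.

\begin{lemma}\label{l:step}
Let $\gamma=(q,x)$, $\tau=(q,m,m',d,q')$ and $\gamma'=(q',x+d)$.

$(a)$ If $\tau$ is not enabled in $\gamma$, then $\vdash\neg(\conf_\gamma\land\step_\tau)$.

$(b)$ $\vdash\conf_\gamma\land\step_\tau\to\two(\conf_{\gamma'}\land\idle)$.
\end{lemma}
\begin{proof}
By~\eqref{lower} and~\eqref{upper}, for every $i$, we have
\begin{equation}\label{sandwich}
\vdash\conf_\gamma\land\rd\to\Box(\lambda_i\to\delta_{x_i})\land\Box(\delta_{x_i+1}\to\mu_i).
\end{equation}

$(a)$ By~\eqref{sandwich}, $\conf_\gamma\land\step_\tau$ implies $\Diamond(\delta_{x_m}\land\neg\delta_{x_{m'}+1})$. If $x_m>x_{m'}$, this formula is refutable by~\eqref{mono}.

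$(b)$ By~\eqref{sandwich} and repeated use of~\eqref{mono}, $\conf_\gamma\land\rd$ implies
\[
\beta=\bigwedge_i\bigl(\Box(\nabla^{d_i}\lambda_i\to\delta_{x_i+d_i})\land\Box(\delta_{x_i+d_i}\to\nabla^{d_i-1}\mu_i)\bigr).
\]
We have $\vdash\beta\land\nxt_\tau\to\conf_{\gamma'}\land\idle$ and $\vdash\beta\to\Box\beta$. Hence $\vdash\beta\land\two(\nxt_\tau)\to\two(\conf_{\gamma'}\land\idle)$.
\end{proof}

The next two lemmas describe the contributions of $\varphi$ and $\chi$.

\begin{lemma}\label{l:phi}
For every configuration $\gamma$,

$(a)$ $\vdash\varphi\to\bigl((\conf_\gamma\land\idle)\rhd\low_\gamma\bigr)$;

$(b)$ $\vdash\varphi\to(\conf_\gamma\rhd\low_\gamma)\lor\bigvee_{\gamma\Rightarrow\gamma'}\two(\conf_{\gamma'}\land\idle)$.
\end{lemma}
\begin{proof}
Let $\gamma=(q,x)$.

$(a)$ Put $\beta=\Box(\delta_{x_1+1}\to\mu_0)$. By~\eqref{upper}, $\vdash\conf_\gamma\land\idle\to\Diamond g\land\beta$. Applying $(\mathsf M_0)$ to the second conjunct of $\varphi$, we obtain
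\[
\vdash\varphi\to\bigl((\Diamond g\land\beta)\rhd(e\land\Box\neg\mu_0\land\beta)\bigr).
\]
It remains to observe that $\vdash e\land\Box\neg\mu_0\land\beta\to\low_\gamma$.

$(b)$ By $(a)$, $\varphi\land\Box(\conf_\gamma\to\idle)$ implies $\conf_\gamma\rhd\low_\gamma$. On the other hand, $\varphi\land\Diamond(\conf_\gamma\land\neg\idle)$ implies $\bigvee_{\tau\in\Delta_q}\Diamond(\conf_\gamma\land\step_\tau)$, by the last conjunct of $\varphi$. Now use Lemma~\ref{l:step} and $\vdash\Diamond\two(\alpha)\to\two(\alpha)$.
\end{proof}

\begin{lemma}\label{l:chi}
If $\vdash\alpha\to\conf_\gamma$, then $\vdash\chi\land\two(\alpha)\to\neg(\alpha\rhd\low_\gamma)$.
\end{lemma}
\begin{proof}
Let $\gamma=(q,x)$ and $\xi=\Diamond a\land\neg\delta_{x_1}$, so that $\neg\Diamond\xi$ is equivalent to $\Box(\Diamond a\to\delta_{x_1})$. By Lemma~\ref{l:key}, $\vdash(a\rhd b_1)\land\Box(b_1\to\delta_{x_1})\to\neg\Diamond\xi$. Therefore,
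\begin{equation}\label{noxi}
\vdash\chi\to\Box(\alpha\to\neg\Diamond\xi).
\end{equation}
By~\eqref{mono}, $\vdash\neg\Diamond\xi\to\Box(\nabla\Diamond a\to\delta_{x_1+1})$, and so $\vdash\Diamond\nabla\Diamond a\land\Box\neg\delta_{x_1+1}\to\Diamond\xi$. With the first conjunct of $\chi$, this gives $\vdash\chi\to\Box(\low_\gamma\to\Diamond\xi)$. A second application of Lemma~\ref{l:key} yields
\[
\vdash\chi\land(\alpha\rhd\low_\gamma)\to\Box(\Diamond\alpha\to\Diamond\xi).
\]
In view of~\eqref{noxi}, $\chi\land(\alpha\rhd\low_\gamma)$ implies $\Box\neg(\alpha\land\Diamond\alpha)$, that is, $\neg\two(\alpha)$.
\end{proof}

\begin{lemma}\label{l:positive}
$(a)$ $\vdash\varphi\to\psi$.

$(b)$ If $\gamma_0$ is terminating, then $\varphi\to\psi$ has an interpolant in $\ILMo$.
\end{lemma}
\begin{proof}
$(a)$ By Lemma~\ref{l:chi}, $\varphi\land\chi$ implies $\neg(\conf_{\gamma_0}\rhd\low_{\gamma_0})$. By Lemma~\ref{l:phi}~$(b)$, it then implies $\bigvee_{\gamma_0\Rightarrow\gamma}\two(\conf_\gamma\land\idle)$. Each disjunct contradicts $\varphi\land\chi$, by Lemma~\ref{l:phi}~$(a)$ and Lemma~\ref{l:chi} with $\alpha=\conf_\gamma\land\idle$.

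$(b)$ By K\"onig's lemma, the set $\Gamma$ of configurations reachable from $\gamma_0$, including $\gamma_0$, is finite. Consider the $\varrho$-formula
\[
\iota=\two(\conf_{\gamma_0})\land\bigwedge_{\gamma\in\Gamma}\Bigl((\conf_\gamma\rhd\low_\gamma)\lor\bigvee_{\gamma\Rightarrow\gamma'}\two(\conf_{\gamma'})\Bigr).
\]
Lemma~\ref{l:phi}~$(b)$ gives $\vdash\varphi\to\iota$. By Lemma~\ref{l:chi}, for all $\gamma\in\Gamma$,
\[
\vdash\iota\land\chi\land\two(\conf_\gamma)\to\bigvee_{\gamma\Rightarrow\gamma'}\two(\conf_{\gamma'}).
\]
Induction on the length of a longest run from $\gamma$ shows that $\vdash\iota\land\chi\to\neg\two(\conf_\gamma)$. For $\gamma=\gamma_0$, this gives $\vdash\iota\to\psi$.
\end{proof}

For the converse, suppose there is an infinite run $\gamma_0\Rightarrow\gamma_1\Rightarrow\cdots$. Write $\gamma_j=(q_j,x^j)$, let $\tau_j$ be the transition leading from $\gamma_j$ to $\gamma_{j+1}$, and put
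\[
h_j=3x^j_1+4.
\]
Both $x^j_i$ and $h_j$ increase strictly with $j$. For any $N\ge1$ and $H\ge3\max_i x^N_i+4$, we define inclusion models $\M_\varphi$ and $\M_\psi$. Each has a root, $r_\varphi$ or $r_\psi$, which sees all other points and makes all variables false. The remaining points form towers and chains. The only $R$-edges and true variables are those specified below.

The two models have the same \emph{towers} $G_0,\dots,G_N$. The tower $G_j$ consists of
\begin{itemize}
\item[--] the \emph{plain} points $(j,\ast,h)$ for $0\le h\le H$, where $t$ is true iff $h\equiv2\pmod3$;
\item[--] the points $(j,b_i,h)$ for $1\le h\le H$ and all $i$, where $b_i$ is true;
\item[--] the points $(j,e,h)$ for $h_j\le h\le H$, where $e$ is true.
\end{itemize}
We call $h$ the \emph{height} of the point. A point of height $h$ in $G_j$ sees exactly the plain points of $G_j$ of height less than $h$.

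A \emph{chain point} has an \emph{index} $n\le2N+1$ and a \emph{stage} $l=\lfloor n/2\rfloor$. It makes $q_l$ true and sees the points of greater index in its chain. It also \emph{looks into} some towers. In each of them, it sees all plain points and, for every $i$, the $b_i$-points of height at least $3x^l_i$. The two models differ in how chains are attached to towers:
\begin{itemize}
\item[--] $\M_\psi$ has a single chain $c_0,\dots,c_{2N+1}$, whose points of stage $l$ look into $G_l,\dots,G_N$;
\item[--] $\M_\varphi$ has, for each $j<N$, a chain $c^j_{2j},\dots,c^j_{2N+1}$, all of whose points look into $G_j$ only.
\end{itemize}
The subscripts are the indices. As the counters increase along the run, $R$ is transitive in both models.

It remains to interpret the variables outside $\varrho$. In $\M_\psi$, we make $a$ true at $(j,\ast,3x^j_1)$, for all $j\le N$. In $\M_\varphi$, for all $j<N$, we make
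\[
p_i\text{ true at }(j,\ast,3x^j_i-1),\qquad p_0\text{ true at }(j,\ast,3x^{j+1}_1-1),\qquad g\text{ true at }(j,\ast,h_j).
\]

\begin{lemma}\label{l:sat}
$\M_\varphi,r_\varphi\models\varphi$ and $\M_\psi,r_\psi\models\neg\psi$.
\end{lemma}
\begin{proof}
Say that a formula \emph{starts at $h$} in a tower if it holds at exactly those points of the tower that have height at least $h$. If $\alpha$ starts at $h$, or is true only at the plain point of height $h$, then $\Diamond\alpha$ starts at $h+1$. The valuation of $t$ ensures that
\begin{equation}\label{ladder}
\text{if $\alpha$ starts at $3k$ or at $3k+1$, then $\nabla\alpha$ starts at $3k+3$.}
\end{equation}
In particular, $\delta_k$ starts at $3k$. Next, for a chain point $c$ of stage $l$,
\begin{equation}\label{store}
\text{if $\alpha$ starts at $3x^l_i$ in every tower $c$ looks into, then $c\models\Box(b_i\to\alpha)\land(\alpha\rhd b_i)$.}
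\end{equation}
The first conjunct is immediate. For the second, let $y\in R[c]$ satisfy $\alpha$. If $y$ is a point of $G_j$ of height $h$, then $h\ge3x^l_i$, so $c$ sees $(j,b_i,h)$, which has the same successors as $y$. If $y$ is a chain point, then it sees a $b_i$-point of height $H$. In both cases, the $c$-cone of $y$ contains a $b_i$-point.

Consider $\M_\psi$. In $G_j$, the formula $\Diamond a$ starts at $3x^j_1+1$, so $\Diamond\nabla\Diamond a$ starts at $3x^j_1+4=h_j$. Hence it is true at all $e$-points. If a chain point of stage $l$ sees the $a$-point $(j,\ast,3x^j_1)$, then $j\ge l$. So it also sees $(j,b_1,3x^j_1)$, which has the same successors. Thus, all chain points satisfy $a\rhd b_1$, and $r_\psi\models\chi$.

Now consider $\M_\varphi$. By~\eqref{store}, $c^0_0$ and $c^0_1$ satisfy $\conf_{\gamma_0}$, which gives the first conjunct of $\varphi$. Let $j<N$ and $\tau_j=(q_j,m,m',d,q_{j+1})$. Using~\eqref{ladder}, we find the following starting heights in $G_j$:
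\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
\Diamond p_i&\lambda_i&\mu_i&\nabla^{d_i}\lambda_i\ \text{ and }\ \nabla^{d_i-1}\mu_i&\Diamond p_0&\mu_0\\\hline
3x^j_i&3x^j_i+1&3x^j_i+3&3x^{j+1}_i&3x^{j+1}_1&3x^{j+1}_1+3
\end{array}
\]
As $h_j<3x^{j+1}_1+3$, the point $(j,e,h_j)$ satisfies $e\land\Box\neg\mu_0$. It has the same successors as the $g$-point of $G_j$, which gives the second conjunct of $\varphi$.

For the third conjunct, take a chain point $c^j_n$ of stage $l$.
\begin{description}
\item[\normalfont\emph{Case} $l>j$:] The point sees $(j,\ast,h_j)$, and the $b_1$-points it sees have height at least $3x^{j+1}_1$. So it satisfies $\idle$.
\item[\normalfont\emph{Case} $l=j$:] By~\eqref{store}, the point satisfies $\rd$. As $x^j_m\le x^j_{m'}$, its successor $(j,\ast,3x^j_m+1)$ satisfies $\lambda_m\land\neg\mu_{m'}$. By~\eqref{store} and the previous case, $c^j_{2j+2}$ and $c^j_{2j+3}$ satisfy $\nxt_{\tau_j}$. So the point satisfies $\step_{\tau_j}$.
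\end{description}
State variables are true only at chain points, and therefore $r_\varphi\models\varphi$.
\end{proof}

To compare the two models on $\varrho$-formulas, we need to know the cones. For non-root points $y$ and $z$ of either model, $R[z]\subseteq R[y]$ holds iff one of the following is the case:
\begin{description}
\item[(c1)] $z$ is a tower point of height $0$;
\item[(c2)] $y$ and $z$ are in the same tower, and the height of $z$ does not exceed that of $y$;
\item[(c3)] $y$ is a chain point, and $z$ is in a tower that $y$ looks into;
\item[(c4)] $y$ and $z$ are in the same chain, and the index of $z$ is at least that of $y$.
\end{description}
To see that the list is complete, note that a tower point of positive height sees a point of its own tower. Every chain point sees a point of height $H$, which no tower point does. Finally, different chains of $\M_\varphi$ look into different towers.

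Define the \emph{label} of a tower point $(j,v,h)$ to be $(v,h)$, and the label of a chain point to be its index.

\begin{lemma}\label{l:labels}
Any two non-root points of $\M_\varphi$ or $\M_\psi$ with the same label satisfy the same $\varrho$-formulas.
\end{lemma}
\begin{proof}
Let $w$ be a non-root point. Its label determines which variables from $\varrho$ are true at $w$, and also the set $X$ of labels of the points in $R[w]$. If $w$ is a chain point, then it sees the same labels in each tower it looks into.

Let $y\in R[w]$. If $y$ is a tower point of height $h$, then, by (c1) and (c2), the labels occurring in $S_w[y]$ are the tower labels in $X$ of height at most $h$. If $y$ is a chain point of index $n$, then it looks into at least one tower, and $w$ looks into that tower too. So, by (c3) and (c4), the labels occurring in $S_w[y]$ are all the tower labels in $X$ and the indices from $n$ to $2N+1$. In both cases, the labels in $S_w[y]$ are determined by the labels of $w$ and $y$.

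The claim now follows by induction on the sum of the depths of the two points. By the induction hypothesis, their successors with the same label answer each other, so Lemma~\ref{l:match} applies.
\end{proof}

\begin{lemma}\label{l:roots}
For every $\varrho$-formula $\iota$, there are $N$ and $H$ such that $\M_\varphi,r_\varphi\models\iota$ iff $\M_\psi,r_\psi\models\iota$.
\end{lemma}
\begin{proof}
We work with $\sub(\iota)$-types. For $h\ge h_0$, let $T_h$ be the type of an $e$-point of height $h$. Such a point sees only plain points of heights $0,\dots,h-1$, so $T_h$ does not depend on the tower, on $N$ or on $H$. There are finitely many types. So we can choose $N\ge1$ such that every $T_h$ with $h\ge h_{N-1}$ occurs infinitely often in the sequence $(T_h)_{h\ge h_0}$. We then choose $H\ge3\max_i x^N_i+4$ so large that each of these types equals $T_h$ for some $h$ with $h_N\le h\le H$.

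Every label in $G_{j+1}$ occurs in $G_j$, and the only labels of $G_{N-1}$ missing from $G_N$ are the $(e,h)$ with $h_{N-1}\le h<h_N$. By Lemma~\ref{l:labels} and the choice of $N$ and $H$,
\begin{equation}\label{towers}
\tp(G_0)\supseteq\tp(G_1)\supseteq\dots\supseteq\tp(G_{N-1})=\tp(G_N),
\end{equation}
and these sets are the same in both models.

We check the condition of Lemma~\ref{l:match} for the two roots. By (c1) and (c2), a tower point has the same root cone in both models, so it is answered by its own copy in the other model. For an index $n$ of stage $l$, put $C_n=\{\tp(c_{n'})\mid n\le n'\le2N+1\}$. By (c1), (c3), (c4), Lemma~\ref{l:labels} and~\eqref{towers},
\[
\tp(S_{r_\psi}[c_n])=C_n\cup\tp(G_l),\qquad\qquad \tp(S_{r_\varphi}[c^j_n])=C_n\cup\tp(G_j).
\]
The point $c^j_n$ exists iff $j\le\min(l,N-1)$. By~\eqref{towers}, each of these points is answered by $c_n$, and $c_n$ is answered by $c^j_n$ for $j=\min(l,N-1)$. Hence $\tp(r_\varphi)=\tp(r_\psi)$.
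\end{proof}

An interpolant for $\varphi\to\psi$ in $\ILM$ would be true at $r_\varphi$ and false at $r_\psi$, for all $N$ and $H$, by Lemma~\ref{l:sat}. Lemma~\ref{l:roots} rules this out.

\begin{corollary}\label{c:negative}
If $\gamma_0$ is not terminating, then $\varphi\to\psi$ has no interpolant in $\ILM$.
\end{corollary}

Suppose $\ILMo\subseteq L\subseteq\ILM$. By Lemma~\ref{l:positive} and Corollary~\ref{c:negative}, $\varphi\to\psi$ has an interpolant in $L$ iff $\gamma_0$ is terminating, and $\varphi$ is computable from $\gamma_0$. If $L$ is recursively enumerable, then so is its IEP. With Lemma~\ref{l:machine}, this proves our main result.

\begin{theorem}\label{t:main}
The IEP is $\Sigma^0_1$-hard for every logic $L$ with $\ILMo\subseteq L\subseteq\ILM$, in particular for $\ILAll$. For $\ILMo$ and $\ILM$, it is $\Sigma^0_1$-complete.
\end{theorem}

\begin{corollary}\label{c:size}
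Let $\ILMo\subseteq L\subseteq\ILM$. There is no computable function $f$ such that every implication of length $n$ with an interpolant in $L$ has one of length at most $f(n)$.
\end{corollary}
\begin{proof}
Otherwise $\gamma_0$ would be terminating iff $\varphi\to\psi$ had an interpolant in $\ILM$ within the bound given by $f$. There are finitely many $\varrho$-formulas to test, and $\ILM$ is decidable. This contradicts Lemma~\ref{l:machine}.
\end{proof}

\section{One Shared Variable}\label{s:one}

\begin{theorem}\label{t:one}
There is a formula $\psi^*$ such that, for every $L$ with $\ILMo\subseteq L\subseteq\ILM$, the following problem is $\Sigma^0_1$-hard: given $\varphi^*$ with $\vdash\varphi^*\to\psi^*$ and $|\sig(\varphi^*)\cap\sig(\psi^*)|=1$, decide whether $\varphi^*\to\psi^*$ has an interpolant in $L$.
\end{theorem}
\begin{proof}
We use the standard method of replacing variables by formulas that describe a fixed attachment to the model~\cite{Halpern,CR}. We also have to show that an interpolant gains nothing from talking about the attachment.

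Let $\varrho=\{v_0,\dots,v_{K-1}\}$, and let $s$ be a fresh variable. Put $\theta=\Diamond^K\top$ and $\eta_k=\Diamond^k\top\land\Box^{k+1}\bot$. The translation $\cdot^*$ leaves the variables outside $\varrho$ unchanged, commutes with the Boolean connectives, and has
\[
v_k^*=(s\land\eta_k)\rhd(\neg s\land\eta_k),\quad\ (\Box\alpha)^*=\Box(\theta\to\alpha^*),\quad\ (\alpha\rhd\beta)^*=(\theta\land\alpha^*)\rhd(\theta\land\beta^*).
\]
Then $(\Diamond\alpha)^*$ is equivalent to $\Diamond(\theta\land\alpha^*)$. The translation of each axiom of $\ILMo$ follows from an instance of the same axiom. For L\"ob's axiom, we use $\theta\to\alpha^*$ in place of $\alpha$. For $(\mathsf{J1})$--$(\mathsf{J5})$, we conjoin $\theta$ to each of $\alpha^*,\beta^*,\xi^*$. For $(\mathsf M_0)$, we use $\theta\land\alpha^*$, $\theta\land\beta^*$ and $\theta\to\xi^*$. The remaining axioms and the rules are immediate. So
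\begin{equation}\label{star}
\vdash\alpha\quad\text{implies}\quad\vdash\alpha^*.
\end{equation}
For $\varphi$ and $\psi$ from Section~\ref{s:main}, we obtain $\vdash\varphi^*\to\psi^*$ and $\sig(\varphi^*)\cap\sig(\psi^*)=\{s\}$. We show that $\varphi^*\to\psi^*$ has an interpolant in $L$ iff $\gamma_0$ is terminating.

$(\Leftarrow)$ If $\iota$ is the interpolant from Lemma~\ref{l:positive}, then $\iota^*$ is as required, by~\eqref{star}.

$(\Rightarrow)$ Given a model $\M$, form $\M^*$ by adding \emph{base points} $(k,+)$ and $(k,-)$ for $k<K$. The points $(k,\pm)$ see the base points $(k',\pm)$ with $k'<k$, and the old points see all base points. The variable $s$ is true exactly at the points $(k,+)$, and the other variables are false at base points. The new relation $S_w$ consists of
\begin{itemize}
\item[--] all pairs $(y,z)$ of successors of $w$ with $y=z$ or $yRz$;
\item[--] for an old point $w$, the old $S_w$ and the pairs $((k,+),(k,-))$ such that $\M,w\models v_k$.
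\end{itemize}
These relations are transitive and satisfy~\eqref{frame}, so $\M^*$ is a model. In it, $\theta$ holds exactly at the old points, and $\eta_k$, for $k<K$, holds exactly at $(k,+)$ and $(k,-)$. It follows by induction that, for every old point $w$ and every formula $\alpha$ not containing $s$,
\begin{equation}\label{forth}
\M,w\models\alpha\quad\text{iff}\quad\M^*,w\models\alpha^*.
\end{equation}

Conversely, for each $\{s\}$-formula $\alpha$, we define a $\varrho$-formula $\alpha^\circ$ such that, for all models $\M$ and old points $w$,
\begin{equation}\label{back}
\M^*,w\models\alpha\quad\text{iff}\quad\M,w\models\alpha^\circ.
\end{equation}
Put $s^\circ=\bot$, and let $\cdot^\circ$ commute with the Boolean connectives. Consider $\alpha\rhd\beta$. The truth-values of $\alpha$ and $\beta$ at base points do not depend on $\M$. The $w$-cone of a base point consists of base points and depends only on which $v_k$ are true at $w$. So some Boolean combination $\zeta$ of the $v_k$ holds at $w$ iff every base point satisfying $\alpha$ has a $\beta$-point in its $w$-cone. The $w$-cone of an old point is its old cone together with all base points. We can therefore take
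\[
(\alpha\rhd\beta)^\circ=\begin{cases}\zeta&\text{if $\beta$ is true at some base point,}\\ \zeta\land(\alpha^\circ\rhd\beta^\circ)&\text{otherwise.}\end{cases}
\]

Now let $\iota$ be an interpolant for $\varphi^*\to\psi^*$ in $L$, and so in $\ILM$. By~\eqref{forth} and~\eqref{back}, $\varphi\to\iota^\circ$ and $\iota^\circ\to\psi$ are true at all points of all models. Thus, $\iota^\circ$ is an interpolant for $\varphi\to\psi$ in $\ILM$, and $\gamma_0$ is terminating by Corollary~\ref{c:negative}.
\end{proof}

\section{Discussion}\label{s:disc}

Earlier work on interpolation in interpretability logics asked whether a logic as a whole has the CIP. The answer is positive for $\IL$ and $\mathsf{ILP}$~\cite{AHJ}, which even have uniform interpolation~\cite{HSS}. It is negative for $\mathsf{ILW}$ and for the logics between $\ILMo$ and $\ILM$~\cite{AHJ,Visser98}. Goris~\cite{Goris} showed that it remains negative when $\ILM$ is extended with an operator for `being a $\Sigma_1$-sentence', which repairs Example~\ref{ex:ign}. As far as we know, the decidability of the IEP had not been determined for any interpretability logic without the CIP. Theorem~\ref{t:main} shows that the counterexamples to interpolation in $\ILM$ cannot even be effectively enumerated. A recent preprint~\cite{ILAll} proves that $\ILAll$ is decidable, so this logic too combines decidable provability with undecidable interpolant existence.

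The IEP is decidable for modal logics with nominals~\cite{AJMOW}, the guarded and two-variable fragments~\cite{JW}, finitely axiomatisable extensions of $\mathsf{K4.3}$~\cite{KWZlinear}, and weak $\mathsf{K4}$~\cite{KWZweak}. Witnessing nonexistence by a pair of indistinguishable models is the standard method in this area, and the lower bounds in~\cite{AJMOW,JW,KWZweak} also divide an encoding between antecedent and consequent. Undecidability was known for the two-variable fragment with two equivalence relations and related description logics~\cite{WZ}. Representing counter values by formulas that measure depth is a classical technique in modal logic~\cite{CZ}. What is specific to interpretability logic is Lemma~\ref{l:step}: by comparing a private formula with a shared one under $\rhd$, a fixed formula can read and increment an arbitrarily large number.

Our proof uses $(\mathsf M_0)$ in Lemmas~\ref{l:key} and~\ref{l:phi}, so it says nothing about $\mathsf{ILW}$, whose IEP we leave open. We also do not know whether the IEP is decidable for Goris's extension of $\ILM$, or whether one can decide if a given formula has a uniform interpolant in $\ILM$.

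Finally, the result carries over to explicit definitions in a prescribed signature. Given $\alpha$, $\beta$ and $\varrho$, one may ask whether there is a $\varrho$-formula $\iota$ with $(\alpha\to(\beta\leftrightarrow\iota))\in L$. If $(\varphi\to\psi)\in L$, then, by propositional reasoning, the interpolants for $\varphi\to\psi$ are exactly the solutions for $\alpha=(\psi\to\varphi)$, $\beta=\psi$ and $\varrho=\sig(\varphi)\cap\sig(\psi)$. By Theorem~\ref{t:one}, the existence of such a definition is undecidable for every logic between $\ILMo$ and $\ILM$ that is closed under modus ponens, even when $\varrho$ consists of one variable.

\end{document}
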